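\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\ep}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\les}{\lesssim}
\newcommand{\cS}{\mathcal S}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\sv}{\mathsf v}
\newcommand{\sw}{\mathsf w}
\DeclareMathOperator{\sgn}{sgn}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\title[Critical exponents for multi-speed wave systems]
{Critical Exponents for General Three-Dimensional Wave Systems with Multiple Speeds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the critical exponents for systems of any number of semilinear wave equations in three space dimensions, with any propagation speeds. The nonlinearities are finite sums of terms
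\[
 |u_1|^{\alpha_1}\cdots|u_N|^{\alpha_N}
 \qquad\text{and}\qquad |\partial_tu_j|^p
\]
whose nonzero exponents exceed one. To each system we attach an explicit linear program, with value \(\Gamma\). Small compactly supported data give global solutions if \(\Gamma<0\). Under a nondegeneracy condition, positive data blow up at time \(\ep^{-1/\Gamma+o(1)}\) if \(\Gamma>0\). Under one more structural condition, the case \(\Gamma=0\) is decided by finitely many strict linear inequalities. Radial symmetry is assumed only when derivative terms are present.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the system of \(N\) semilinear wave equations
\begin{equation}\label{eq:main}
\left\{
\begin{aligned}
 &\partial_t^2u_i-c_{k(i)}^2\Delta u_i=F_i(u,\partial_tu),
 &&(t,x)\in[0,T)\times\R^3,\\
 &u_i(0,x)=\ep\varphi_i(x),\quad \partial_tu_i(0,x)=\ep\psi_i(x),
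 &&1\le i\le N .
\end{aligned}
\right.
\end{equation}
The distinct speeds are \(0<c_1<\dots<c_K\), and several components may share a speed. Each \(F_i\) is a finite linear combination, with positive coefficients, of \emph{terms}
\begin{equation}\label{eq:terms}
 M=\prod_{j=1}^N|u_j|^{\alpha_j}|\partial_tu_j|^{\beta_j},
 \qquad \alpha_j,\beta_j\in\{0\}\cup(1,\infty),
\end{equation}
of degree \(\deg M=\sum_j(\alpha_j+\beta_j)>1\). Each term is either a \emph{product term}, with all \(\beta_j=0\), or a \emph{derivative term} \(|\partial_tu_j|^p\). The data \((\varphi_i,\psi_i)\in C^2\times C^1\) are supported in \(|x|\le R\). They are taken to be radial if some derivative term occurs. We write \(T_\ep\) for the lifespan.

Our starting point is the work of Dai, Liu, and Wang \cite{DLW} on the pair \(F_1=|\partial_tu_2|^p\), \(F_2=|\partial_tu_1|^q\) with two different speeds. Improving on Kubo, Kubota, and Sunagawa \cite{KKS}, they showed that for radial data and \(1<p,q<2\) the critical curve is
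\begin{equation}\label{eq:DLW}
 pq=2+\max\left\{\frac1p,\frac1q\right\}.
\end{equation}
This curve joins a long list of thresholds, each obtained by an argument designed for one system. We ask for the rule behind the list: given any system \eqref{eq:main}, how does one read off whether small solutions are global?

We first recall what is known in three dimensions. For one equation, the critical power of \(|u|^q\) is \(1+\sqrt2\), by John \cite{J79} and Schaeffer \cite{Sch}. That of \(|\partial_tu|^p\) is \(2\); see \cite{J81,Sid,HT,Tz}. The sum of these terms has the further threshold \((p-1)(q-1)=2\), found by Han and Zhou \cite{HZ} and Hidano, Wang, and Yokoyama \cite{HWY}. Unlike the first two, it belongs to the range of global existence.

For two equations with a common speed, the critical curve of \((|u_2|^p,|u_1|^q)\) goes back to Del Santo, Georgiev, and Mitidieri \cite{DGM}; see \cite{AKT} for the critical case. The corresponding system with derivatives was treated in \cite{Deng,KKS,ISW,DLW2}, and a mixed system in \cite{HY,ISW}.

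For unequal speeds, Kubo and Ohta \cite{KO00} proved that the curve of \((|u_2|^p,|u_1|^q)\) does not move. Products behave differently, and the outcome can depend on which speed is the larger \cite{Kubo,KO05,KM}. In \cite{KO04}, Kubo and Ohta formulated the problem of finding the sharp condition for
\begin{equation}\label{eq:KO}
 u_{tt}-c^2\Delta u=|u|^\alpha|v|^\beta,\qquad
 v_{tt}-c'^2\Delta v=|u|^q .
\end{equation}
The sharp results known to us all concern particular families of systems.

Here we give one criterion for \eqref{eq:main}. It is a system of linear inequalities for exponents attached to the \emph{nodes} \(n=0,1,\dots,4K\). With \(r=|x|\), the nodes
\[
 4l-2,\qquad 4l-2\pm1,\qquad 4l-2\pm2
\]
stand for the regions where \(r-c_lt\) is of size \(1\), \(\pm t^{1/2}\), and \(\pm t\), respectively. The region \(n\) has width \(t^{\sigma(n)}\), where
\[
 \sigma(n)=1,\ \tfrac12,\ 0,\ \tfrac12
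 \qquad\text{for}\qquad n\equiv0,\ 1,\ 2,\ 3\pmod 4 .
\]
Let \(h,f\) be real functions on the nodes, and put \(\tilde f=f+\sigma\). The relation \(\mathrm T_m(h,f)\), which describes integration across the cones, is
\[
 h(n)\ge\tilde f(n),\qquad h(n)\ge h(n+1),\qquad
 2h(n)>\tilde f(n)+\tilde f(n+1),
\]
each inequality being required whenever its nodes lie in \([m,4K]\). The relation \(\mathrm R_m(h,f)\), which describes integration along a cone, is
\begin{gather*}
 h(n)\ge f(n)+1\quad(|n-m|\le1),\qquad
 h(m)\ge0,\qquad h(m\pm1)\ge\tfrac12h(m\pm2),\\
 2h(m)>f(m)+1,\qquad
 2h(m\pm1)>f(m\pm1)+1+\tfrac12\bigl(f(m\pm2)+1\bigr).
\end{gather*}

The unknowns are real numbers \(g_i(n),a_i(n),\xi_i(n),\eta_i(n)\). They represent the exponents of \(t\), in the region \(n\), of
\[
 rF_i,\qquad(\partial_t+c_{k(i)}\partial_r)(ru_i),\qquad ru_i,\qquad r\partial_tu_i .
\]
For \(\mu\in\R\), the system \(\cS(\mu)\) consists of the following conditions for every \(i\), with \(k=k(i)\). First, for each term \(M\) of \(F_i\) and each \(n\),
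\begin{equation}\label{eq:Sa}
 g_i(n)\ge1+\sum_j\bigl[\alpha_j(\xi_j(n)-1)+\beta_j(\eta_j(n)-1)\bigr]-\mu(\deg M-1).
\end{equation}
Second,
\begin{equation}\label{eq:Sb}
 \mathrm T_0(a_i,g_i),\qquad \mathrm T_{4k}(\xi_i,a_i),\qquad
 \mathrm R_{4k-2}(\xi_i,a_i),\qquad \mathrm R_{4k-2}(\eta_i,g_i).
\end{equation}
Third,
\begin{equation}\label{eq:Sc}
\begin{aligned}
 &\xi_i(n)\ge a_i(0)+1,\quad \eta_i(n)\ge a_i(0)&&\text{for }n\le4k-4,\\
 &\eta_i(n)\ge a_i(n)&&\text{for }n>4k-4 .
\end{aligned}
\end{equation}
Let \(\overline\cS(\mu)\) be this system with the strict inequalities deleted. The \emph{critical index} of \eqref{eq:main} is the value of a linear program:
\[
 \Gamma:=\inf\{\mu:\ \overline\cS(\mu)\text{ is solvable}\}\in[-\infty,\infty).
\]
Indeed, \((g_i,a_i,\xi_i,\eta_i)\equiv(0,1,2,2)\) is a solution for large \(\mu\). A projection of a closed polyhedron is closed, so \(\overline\cS(\mu)\) is solvable exactly when \(\mu\ge\Gamma\). If \(\Gamma<0\), then \(\cS(0)\) is solvable: take a solution of \(\overline\cS(\mu)\) with \(\mu<0\), add a small \(\delta>0\) to each \(a_i\), and add \(2\delta\) to each \(\xi_i\) and \(\eta_i\).

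\subsection{Main result}

Two conditions enter the blow-up statement.
\begin{itemize}
\item[(N)] For some \(\mu>\Gamma\), every \(\xi_i(0)\) is bounded from below on the solutions of \(\overline\cS(\mu)\).
\item[(H)] If \(|\partial_tu_j|^p\) is a term of \(F_i\), with \(i\ne j\) and \(k(i)=k(j)<K\), then \(p\ge2\).
\end{itemize}
Condition (N) says that every component leaves a polynomial tail inside the cones. It holds, for instance, if each \(F_i\) has a term whose factors all have one speed. Condition (H) is needed only when \(\Gamma=0\). It is automatic if there are no derivative terms, if the speeds of the components are all equal, or if they are all different. In particular it holds for \(N\le2\).

\begin{theorem}\label{thm:main}
For the system \eqref{eq:main} the following hold.
\begin{enumerate}
\item \emph{Global existence.} If \(\cS(0)\) is solvable, in particular if \(\Gamma<0\), then \(T_\ep=\infty\) for all small \(\ep\).

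\item \emph{Blow-up.} Let \(\cS(0)\) be unsolvable, so that \(\Gamma\ge0\). Assume \textup{(N)}, and assume \textup{(H)} if \(\Gamma=0\). If
\begin{equation}\label{eq:posdata}
 \varphi_i=0,\qquad\psi_i\ge0,\qquad\psi_i(0)>0,\qquad1\le i\le N,
\end{equation}
then \(T_\ep<\infty\) for all small \(\ep\). As \(\ep\to0\),
\begin{equation}\label{eq:life}
\begin{aligned}
 &T_\ep=\ep^{-1/\Gamma+o(1)}&&\text{if }\Gamma>0,\\
 &\exp(\ep^{-b})\le T_\ep\le\exp(\ep^{-b'})&&\text{if }\Gamma=0,
\end{aligned}
\end{equation}
for some \(b,b'>0\). The lower bounds do not require \eqref{eq:posdata}.
\end{enumerate}
\end{theorem}

Thus, under (N) and (H), small-data global existence is equivalent to the solvability of \(\cS(0)\). It does not depend on the coefficients, and it depends on the speeds only through their order. We record two instances. The first answers the question of Kubo and Ohta for unequal speeds and exponents above one.

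\begin{corollary}\label{cor:KO}
Let \(\alpha,\beta,q>1\). Small-data global existence holds for \eqref{eq:KO}, without symmetry, if and only if
\begin{align*}
 \alpha+\beta q&>\beta+2+\max\left\{\frac1\alpha,\frac1q\right\}&&\text{when }c<c',\\
 \alpha+\beta q&>2+\max\left\{\frac{\beta+1}\alpha,\frac{2\beta+1}{\alpha+\beta q}\right\}&&\text{when }c>c'.
\end{align*}
\end{corollary}

For \(\alpha=\beta=2\), for example, the critical power is \(q=(1+\sqrt3)/2\) when \(c<c'\), while every \(q>1\) gives global solutions when \(c>c'\).

\begin{corollary}\label{cor:cycle}
Let \(F_i=|\partial_tu_{i+1}|^{p_i}\) and \(k(i)\ne k(i+1)\), with indices modulo \(N\). Define \(\kappa_i\) by \(p_i\kappa_{i+1}=\kappa_i+1\). Then
\[
 \Gamma=\max_i\frac{\kappa_i}{p_i}-1,
\]
and radial small-data global existence holds if and only if \(\Gamma<0\).
\end{corollary}

For \(N=2\) this is the curve \eqref{eq:DLW}. In that case \cite{DLW} has more precise upper bounds for \(T_\ep\), and \eqref{eq:life} shows that their subcritical exponent is optimal.

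\begin{remark}
Part \textup{(1)} holds for all terms of the form \eqref{eq:terms}, with coefficients of either sign. We do not prove blow-up for terms that multiply a derivative by another factor. We also do not treat exponents equal to one, or derivative terms with nonradial data.
\end{remark}

Global existence is proved by John's method of weighted sup norms \cite{J79}. The use of the separation of the cones extends the convolution estimates of \cite{KKS,DLW}. The new feature of the weights is a break at distance \(t^{1/2}\) from every cone. Pure powers of the distance would create logarithms that the solution need not have, and one break removes all of these.

For blow-up, we show that the solution obeys each inequality at the even nodes as a pointwise lower bound. The obstacle is that \(\partial_tu_j\) has no sign inside its cone; Lemma~\ref{lem:pointwise} removes it. When \(\Gamma>0\), finitely many inequalities then contradict a polynomial upper bound. When \(\Gamma=0\), we examine the least solution of \(\overline\cS(0)\). If a strict inequality cannot be achieved, a logarithm enters a cycle of equalities and is amplified there. Gaining a logarithm by summing over distances from a cone is the mechanism of \cite{DLW}, and the amplification uses the slicing method of \cite{AKT}. The arguments with trees and cycles are adapted from max-plus algebra \cite{BCOQ}.

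\subsection{Radial reduction and integral formulation}

Consider one radial component, of speed \(c\), and omit its index. Extend \(U=ru\) and \(G=rF\) as odd functions of \(r\), and set
\[
 A=(\partial_t+c\partial_r)U,\qquad B=(\partial_t-c\partial_r)U .
\]
Then \(U_{tt}-c^2U_{rr}=G\), \(2U_t=A+B\), and
\begin{equation}\label{eq:A}
 A(t,r)=A(0,r+ct)+\int_0^tG(s,r+c(t-s))\,ds,\qquad B(t,r)=-A(t,-r).
\end{equation}
For \(r\ge0\), with \(z=r-ct\) and \(s_0=\max\{0,-z/c\}\),
\begin{equation}\label{eq:U}
 U(t,r)=U(0,\max\{z,0\})+\int_{s_0}^tA(s,z+cs)\,ds .
\end{equation}
We call the paths in \eqref{eq:A} and \eqref{eq:U} the \emph{incoming} and \emph{outgoing rays} of \((t,r)\). They are always followed backward in time, and their points are written \((s,\rho)\).

Without derivative terms, a solution is a continuous solution of Kirchhoff's integral equation. With derivative terms, it is a radial function such that \(U_i\in C^1\) satisfies \eqref{eq:A}--\eqref{eq:U}, and \(u_i,\partial_tu_i\) are locally bounded. In both classes, Gronwall's inequality gives uniqueness and shows that the solution is supported in
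\[
 \cD=\{t\ge0,\ 0\le r\le c_Kt+R\}.
\]
Constants, including those implied by \(\les\), \(\gtrsim\), and \(\simeq\), never depend on \(\ep\).

Section~\ref{sec:conv} contains the weighted estimates along rays. Section~\ref{sec:global} proves global existence and the lower bounds for the lifespan. Section~\ref{sec:blowup} proves blow-up, first for \(\Gamma>0\) and then for \(\Gamma=0\). The two corollaries are derived in Appendix~\ref{app}.

\section{Convolution Estimates}\label{sec:conv}

Put \(\tau=2+t\). Given \((t,r)\in\cD\), let \(l\) minimize \(|r-c_lt|\), and set
\[
 y=\min\{1+|r-c_lt|,\tau\},\qquad
 \nu(t,r)=4l-2+2\sgn(r-c_lt)\frac{\log y}{\log\tau}.
\]
Extend each function \(f\) on the nodes to \([0,4K]\) by linear interpolation, and define
\[
 w_f(t,r)=\tau^{f(\nu(t,r))}.
\]
Thus \(w_{f+h}=w_fw_h\) and \(w_\sigma=y\). With \(m=4l-2\) and \(\pm\) the sign of \(r-c_lt\),
\begin{equation}\label{eq:weight}
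 w_f=\begin{cases}
 (\tau/y^2)^{f(m)}\,y^{2f(m\pm1)},&y^2\le\tau,\\
 (\tau/y)^{2f(m\pm1)}\,(y^2/\tau)^{f(m\pm2)},&y^2\ge\tau .
 \end{cases}
\end{equation}
Changing \(\tau\) by a bounded factor, or \(\nu\) by \(O(1/\log\tau)\), changes \(w_f\) by a bounded factor.

\begin{lemma}[Integration across the cones]\label{lem:T}
Assume \(\mathrm T_m(h,f)\), and let \(m\le\nu_0\le4K\). Let \(J\subset\cD\) be a segment of slope \(d\rho/ds=\pm c_k\) on which
\[
 2+s\simeq\tau,\qquad\nu\ge\nu_0-O(1/\log\tau).
\]
If the slope is \(+c_k\), assume also that \(1+|\rho-c_ks|\simeq\tau\). Then
\[
 \int_Jw_f\,ds\les\tau^{h(\nu_0)}.
\]
\end{lemma}

\begin{proof}
The part of \(J\) on which \(y\simeq2^j\) has length \(O(2^j)\). Hence the integral is bounded by a constant times \(\sum\tau^{\tilde f(\nu')}\), where \(\nu'\) runs through a grid in \([\nu_0,4K]\) of spacing \(1/\log\tau\).

Consider the grid points in \([n,n+1]\cap[\nu_0,4K]\), and let \(\ell\) be the length of this interval. On it, \(\tilde f\le h\le h(\nu_0)\). If \(\tilde f\) is not constant on \([n,n+1]\), the sum is geometric and is \(O(\tau^{h(\nu_0)})\). If \(\tilde f\) is constant, the strict inequality gives \(\delta:=h(n)-\tilde f(n)>0\). Then \(h(\nu_0)\ge\tilde f(n)+\delta\ell\), and the sum is
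\[
 \les(1+\ell\log\tau)\,\tau^{\tilde f(n)}\les\tau^{h(\nu_0)}.\qedhere
\]
\end{proof}

Fix \(\Lambda_0\ge1\) so large that, for every \(k\) and \(s\ge\Lambda_0(1+|z|)\), the point \((s,c_ks+z)\) is nearest to the \(k\)th cone and \(c_ks+z\simeq s\).

\begin{lemma}[Integration along a cone]\label{lem:R}
Let \(m=4k-2\). Assume \(\mathrm R_m(h,f)\) and \(h(m\pm2)\ge f(m\pm2)+1\). Let \(y=1+|z|\) and \(t\ge\Lambda_0y\), and let \(\pm\) be the sign of \(z\). Then
\[
 y^{h(m\pm2)}+\int_{\Lambda_0y}^tw_f(s,c_ks+z)\,ds\les w_h(t,c_kt+z).
\]
\end{lemma}

\begin{proof}
Put \(\lambda=\log(2+s)\) and \(\kappa=\log y\). By \eqref{eq:weight}, along the ray \(w_{f+1}=e^{\Phi(\lambda)}\) and \(w_h=e^{\Theta(\lambda)}\), where \(\Phi\le\Theta\) are continuous and are affine on \([\kappa,2\kappa]\) and on \([2\kappa,\infty)\). The two slopes of \(\Theta\) are
\[
 2h(m\pm1)-h(m\pm2)\ge0\qquad\text{and}\qquad h(m)\ge0 .
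\]
Since \(\Theta(\kappa)=h(m\pm2)\kappa\), the first term is bounded as claimed.

The integral is at most \(\int_\kappa^{\log\tau}e^\Phi d\lambda\). On a piece where \(\Phi\) has nonzero slope, it is bounded by a constant times the largest value of \(e^\Phi\). On a piece where \(\Phi\) is constant, the corresponding strict inequality gives \(\Theta-\Phi\ge\delta\ell\), where \(\delta>0\) and \(\ell\) is the distance to the left endpoint. Hence \(\ell e^\Phi\les e^\Theta\). In both cases we finish by the monotonicity of \(\Theta\).
\end{proof}

The extra hypothesis of Lemma~\ref{lem:R} holds for both \(\mathrm R\)-pairs in \eqref{eq:Sb}. Indeed, the non-strict parts of \eqref{eq:Sb} and \eqref{eq:Sc} imply
\begin{equation}\label{eq:extra}
 \xi_i(n)\ge a_i(n)+1,\quad\eta_i(n)\ge g_i(n)+1
 \qquad\text{for }n=4k-4,\ 4k .
\end{equation}
They also imply that \(a_i\le\eta_i\) and \(a_i\le a_i(0)\) at every node.

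\begin{lemma}[Duhamel estimate]\label{lem:lin}
Let \((g,a,\xi,\eta)\) satisfy \eqref{eq:Sb} and \eqref{eq:Sc}, and let \(c=c_k\). Let \(G\) be odd and measurable, with \(|G|\le w_g\mathbf 1_{\cD}\) for \(r>0\). Define \(A,U\) by \eqref{eq:A}--\eqref{eq:U} with zero data. Then, on \(\cD\),
\[
 |A(t,r)|+|A(t,-r)|\les w_\eta,\qquad|U(t,r)|\les\frac r\tau\,w_\xi .
\]
Without the strict inequalities, the same bounds hold with an extra factor \(\log^2\tau\).
\end{lemma}

\begin{proof}
On the part of the incoming ray inside \(\cD\), we have \(2+s\simeq\tau\). Both \(\rho/s\) and every \(\rho-c_ls\) increase as \(s\) decreases, so \(\nu\ge\nu(t,r)-O(1/\log\tau)\) there. Lemma~\ref{lem:T} bounds the integral of \(|G|\) over this ray by \(w_a\). In particular \(|A(t,r)|\les w_a\le w_\eta\).

Now put \(z=r-ct\) and \(y=1+|z|\), and let \(J\) be the part of the outgoing ray inside \(\cD\). If \(z<0\), the integral defining \(A(t,-r)\) also includes the incoming ray of \((|z|/c,0)\). Therefore
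\[
 |A(t,-r)|\les y^{a(0)}\mathbf 1_{z<0}+\int_Jw_g\,ds,\qquad
 |U(t,r)|\les\int_Jw_a\,ds .
\]

Suppose that \(t\le\Lambda_0y\). Then \(2+s\simeq y\simeq\tau\) on \(J\). If \(z<0\), the two right sides are \(O(\tau^{a(0)})\) and \(O(r\tau^{a(0)})\), by Lemma~\ref{lem:T} and because \(J\) has length \(O(r)\). Since \(\nu(t,r)\le4k-4+O(1/\log\tau)\), the claim follows from \eqref{eq:Sc}. If \(z\ge0\), then \(\nu\ge\nu(t,r)\ge4k\) on \(J\), up to errors \(O(1/\log\tau)\). Lemma~\ref{lem:T} gives the bounds \(w_a\) and \(w_\xi\). The factor \(r/\tau\) matters here only for \(r\le1\), and then \(J\) has length \(O(r)\).

Suppose that \(t>\Lambda_0y\), so that \(r\simeq\tau\). By the previous case, the times \(s\le\Lambda_0y\) contribute \(O(y^{\eta(m\pm2)})\) and \(O(y^{\xi(m\pm2)})\), where \(m=4k-2\). Lemma~\ref{lem:R} bounds these terms and the remaining integrals.

Without strictness, each of Lemmas~\ref{lem:T} and~\ref{lem:R} loses at most a factor \(\log\tau\), and at most two integrations are composed.
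\end{proof}

\section{Global Existence}\label{sec:global}

The next theorem contains Theorem~\ref{thm:main}(1). With \(\mu=\Gamma\), it also gives the lower bounds in \eqref{eq:life}.

\begin{theorem}[Existence]\label{thm:exist}
If \(\cS(0)\) is solvable, then \(T_\ep=\infty\) for small \(\ep\). If \(\mu\ge0\) and \(\overline\cS(\mu)\) is solvable, there is \(\delta>0\) such that \(T_\ep\ge T\) whenever
\[
 \bigl(\ep(2+T)^\mu\bigr)^{\deg M-1}\log^2(2+T)\le\delta
 \qquad\text{for every term }M .
\]
\end{theorem}

\begin{proof}
Fix a solution of the linear system. In the first case set \(\mu=0\), \(T=\infty\), and \(L=1\). In the second set \(L=\log^2(2+T)\). Let
\[
 E=\max_M\sup_{t<T}(\ep\tau^\mu)^{\deg M-1},
\]
so that \(EL\) is small. We begin with radial data. Let \(S=\tau\partial_t+r\partial_r\). We show that the Picard iterates are odd \(C^2\) functions, vanish for \(|r|>c_Kt+R\), and satisfy
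\begin{equation}\label{eq:ball}
 |U_i|+|SU_i|\le C_0\ep\frac r\tau w_{\xi_i},\qquad
 |\partial_tU_i|\le C_0\ep\frac r\tau w_{\eta_i},\qquad
 |S\partial_tU_i|\le C_0\ep\,w_{\eta_i}.
\end{equation}

\medskip\noindent\textbf{Step 1. Homogeneous estimates.}
A free component has the form \(\ep(\phi(ct+r)-\phi(ct-r))\), where \(\phi\in C^2\) is supported in \([-R,R]\). It vanishes unless \(|r-ct|\le R\). There \(w_{\xi_i},w_{\eta_i}\gtrsim1\) and \(r/\tau\gtrsim\min\{r,1\}\). Since \(S(ct\pm r)=ct\pm r+2c\), the bounds \eqref{eq:ball} hold with \(C_0/2\) in place of \(C_0\), if \(C_0\) is large.

\medskip\noindent\textbf{Step 2. Persistence of regularity.}
If \(U\) is odd and \(C^2\), then \(u=U/r\) and \(u_t=U_t/r\) are continuous. So are \(r\partial u\) and \(r\partial u_t\), for \(\partial=\partial_t,\partial_r\). Since \(F_i\in C^1\), it follows that \(G_i=rF_i(u,u_t)\) is \(C^1\). Hence the next iterate is \(C^2\).

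\medskip\noindent\textbf{Step 3. Nonlinear estimates.}
From \eqref{eq:ball},
\[
 |u_j|+|Su_j|\les\ep w_{\xi_j-1},\qquad
 |\partial_tu_j|+\frac r\tau|S\partial_tu_j|\les\ep w_{\eta_j-1}.
\]
The expression \(SG_i\) is linear in the \(S\partial_tu_j\) and carries a factor \(r\les\tau\). Thus \eqref{eq:Sa} gives
\begin{equation}\label{eq:Gbound}
 |G_i|+|SG_i|\les\ep E\,w_{g_i}.
\end{equation}

Omit the index \(i\). Let \(W\) be the Duhamel term, and let \(A=(\partial_t+c\partial_r)W\). The function \(SW\) solves the wave equation with source \(SG+2G\) and data \((0,2G(0,\cdot))\). The free wave with these data is supported in \(|r-ct|\le R\). It is \(O(\ep E\min\{r,1\})\), with first derivatives \(O(\ep E)\). Since \((\partial_t+c\partial_r)SW=SA+A\), Lemma~\ref{lem:lin} yields
\[
 |W|+|SW|\les\ep EL\frac r\tau w_\xi,\qquad
 |A(t,\pm r)|+|SA(t,\pm r)|\les\ep EL\,w_\eta .
\]
As \(2W_t=A(t,r)-A(t,-r)\), only the factor \(r/\tau\) in the bound for \(W_t\) is missing. It matters only for \(r\le c_1\tau/2\), where \(\tau w_g\les w_\eta\simeq\tau^{\eta(0)}\). The identity
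\[
 SA(t,\rho)=(c\tau+\rho)A_r(t,\rho)+\tau G(t,\rho)
\]
gives \(|A_r(t,\rho)|\les\ep EL\,\tau^{\eta(0)-1}\) for \(|\rho|\le r\). Integrating over \([-r,r]\) supplies the factor. Hence \eqref{eq:ball} is reproduced when \(EL\) is small.

\medskip\noindent\textbf{Step 4. Contraction.}
Use the weaker norm
\[
 \|U\|=\sum_i\sup_{\cD,\ t<T}
 \left(\frac{\tau|U_i|}{r\,w_{\xi_i}}
 +\frac{|\partial_tU_i|+|\partial_rU_i|}{w_{\eta_i}}\right).
\]
If \(U,U'\) satisfy \eqref{eq:ball}, the proof of \eqref{eq:Gbound} gives \(|G_i-G_i'|\les E\,w_{g_i}\|U-U'\|\). By Lemma~\ref{lem:lin}, the iteration contracts with factor \(O(EL)\). The iterates converge locally in \(C^1\). The limit inherits the bounds for \(u_i\) and \(\partial_tu_i\), and it solves the problem on \([0,T)\).

\medskip\noindent\textbf{Step 5. Nonradial data.}
Now there are no derivative terms. We use the norm \(\sum_i\sup|u_i|/w_{\xi_i-1}\) on continuous functions supported in \(\cD\). A free component is \(O(\ep/\tau)\) and is supported in \(|r-ct|\le R\), so its norm is \(O(\ep)\). The fundamental solution is positive. Hence, if \(r|F|\le w_{g_i}\mathbf 1_\cD\), the Duhamel integral of \(F\) is dominated by that of the radial function \(r^{-1}w_{g_i}\mathbf 1_\cD\). This is \(O(Lw_{\xi_i-1})\) by Lemma~\ref{lem:lin}. By \eqref{eq:Sa}, the integral equation is a contraction on a ball of radius \(O(\ep)\).
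\end{proof}

\section{Finite-Time Blow-Up}\label{sec:blowup}

In this section we assume (N) and \eqref{eq:posdata}, and \(0<\ep\le1/2\). We may suppose that the data are radial. Indeed, without derivative terms we can replace \(\psi_i\) by a smaller radial function satisfying \eqref{eq:posdata}. By positivity, the new Picard iterates stay below the original solution, so the lifespan does not decrease.

All estimates are for \(t<T_\ep\). ``Large \(t\)'' means larger than a constant independent of \(\ep\).

\subsection{Lower bounds and a Kato-type lemma}

For \(r\ge0\), formulas \eqref{eq:A} and \eqref{eq:U} show that \(A_i,U_i\ge0\). Moreover \(A_i\) increases with time along its incoming rays, and \(U_i\) along its outgoing rays. Outside the cone, that is, for \(c=c_{k(i)}\) and \(z=r-ct>0\),
\begin{equation}\label{eq:ext}
 2\partial_tU_i(t,r)=A_i(t,r)+\ep z\psi_i(z)+\int_0^tG_i(s,z+cs)\,ds .
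\end{equation}
Inside the cone there is no such lower bound. We therefore work with
\[
 H_i=G_i+\frac{A_i}t,\qquad Y_i=|\partial_tU_i|+\frac{U_i}t .
\]
For any fixed \(\delta>0\), the monotonicity of \(A_i\), together with \eqref{eq:A}, \eqref{eq:U}, and \eqref{eq:ext}, gives
\begin{align}
 A_i(t,r)&\gtrsim\int_{\delta t}^tH_i(s,r+c(t-s))\,ds,\label{eq:AH}\\
 Y_i(t,r)&\gtrsim A_i(t,r)+\int_{t/2}^tH_i(s,z+cs)\,ds\qquad(z>0).\label{eq:YH}
\end{align}

\begin{lemma}[Pointwise form of the nonlinearity]\label{lem:pointwise}
For every term \eqref{eq:terms} of \(F_i\), and \(t\ge1\), \(r>0\),
\[
 H_i\gtrsim t\prod_j(U_j/t)^{\alpha_j}(Y_j/t)^{\beta_j}.
\]
If the term is \(|\partial_tu_j|^p\), then also
\begin{equation}\label{eq:key}
 A_i\gtrsim t^{2-2p}U_j^p .
\end{equation}
\end{lemma}

\begin{proof}
On the support \(r\les t\). This proves the claim for product terms, with \(G_i\) in place of \(H_i\). For a derivative term it gives \(G_i\gtrsim t^{1-p}|\partial_tU_j|^p\), so it suffices to prove \eqref{eq:key}.

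Let \(c=c_{k(i)}\) and \(c'=c_{k(j)}\). Along the incoming ray of speed \(c\),
\[
 \frac d{ds}U_j=\Bigl(1+\frac c{c'}\Bigr)\partial_tU_j-\frac c{c'}A_j
 \le\Bigl(1+\frac c{c'}\Bigr)|\partial_tU_j| .
\]
Since \(U_j=0\) at \(s=0\), H\"older's inequality along this ray gives
\[
 U_j(t,r)^p\les t^{p-1}\int_0^t|\partial_tU_j|^p\,ds
 \les t^{2p-2}\int_0^tG_i\,ds\le t^{2p-2}A_i(t,r).\qedhere
\]
\end{proof}

Let \(\cE(\mu)\) be the following list of \emph{rules} for the unknowns at even nodes. Here \(k=k(i)\) and \(m=4k-2\).
\begin{itemize}
\item[(E1)] The inequalities \eqref{eq:Sa}.
\item[(E2)] \(a_i(n)\ge g_i(n)+\sigma(n)\) and \(a_i(n)\ge a_i(n+2)\).
\item[(E3)] \(\xi_i(n)\ge a_i(n)+\sigma(n)\) and \(\xi_i(n)\ge\xi_i(n+2)\), for \(n\ge4k\).
\item[(E4)] \(\xi_i(m)\ge a_i(m)+1\) and \(\eta_i(m)\ge g_i(m)+1\).
\item[(E5)] The inequalities \eqref{eq:Sc}.
\item[(E6)] \(\xi_i(m)\ge0\) and \(\eta_i(m)\ge0\).
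\end{itemize}
A solution of \(\overline\cS(\mu)\) restricts to a solution of \(\cE(\mu)\). Conversely, let \(X\) solve \(\cE(\mu)\), and give each unknown at an odd node the mean of its two neighbours. By \eqref{eq:extra}, which also follows from the rules, this \emph{mean extension} \(\overline X\) solves \(\overline\cS(\mu)\). So \(\cE(\mu)\) is solvable exactly when \(\mu\ge\Gamma\).

Each rule has the form
\begin{equation}\label{eq:rule}
 \sv\ge b+\sum_\sw\lambda_\sw\sw,\qquad\lambda_\sw\ge1 .
\end{equation}
We call \(\sv\) its \emph{output} and the \(\sw\) its \emph{inputs}. The unknowns can be ordered so that the input precedes the output in (E2)--(E5). Hence every cycle of rules passes through (E1), where all \(\lambda_\sw>1\).

A \emph{derivation} of \(\sv\) is a finite tree, consisting of a rule with output \(\sv\) and a derivation of each input. Its leaves are rules (E6). Its \emph{value} is the resulting lower bound for \(\sv\). Its \emph{degree} is \(e=1\) for a leaf and \(e=\sum\lambda_\sw e_\sw\) otherwise. By induction, a derivation with value \(\gamma\) at \(\mu=0\) has value
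\begin{equation}\label{eq:value}
 \gamma-\mu(e-1)
\end{equation}
for general \(\mu\). An unknown is \emph{derivable} if it has a derivation. No unknown at the node \(4K\) is derivable.

\begin{lemma}[The least solution]\label{lem:least}
The system \(\cE(\mu)\) is solvable if and only if the values of derivations are bounded above. In that case it has a solution \(X\) with the following properties.
\begin{enumerate}
\item For derivable \(\sv\), \(X_\sv\) is the largest value of a derivation of \(\sv\).
\item The remaining \(X_\sv\) are as negative as we wish.
\item A rule that is an equality at \(X\) involves only derivable unknowns.
\end{enumerate}
\end{lemma}

\begin{proof}
A solution dominates all values of derivations. Conversely, let these values be bounded. Suppose that an unknown occurs twice on one branch, with value \(\gamma'\) nearer the root and \(\gamma\) farther from it. Then \(\gamma'\) is an affine function of \(\gamma\) with slope at least one. If \(\gamma'>\gamma\), repeating the part of the tree between the two occurrences gives unbounded values. So \(\gamma'\le\gamma\), and deleting that part does not decrease the value at the root.

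There are finitely many derivations without such repetitions, so the largest values exist. They satisfy every rule whose inputs are derivable. Give the \(\ell\)th remaining unknown, in the order above, the value \(-L+2\ell\). Every other rule has an input that is not derivable, and it is strict for large \(L\). In (E1) this uses \(\lambda_\sw>1\).
\end{proof}

By Lemma~\ref{lem:least}(2), condition (N) implies that every \(\xi_i(0)\) is derivable.

We now transfer the rules to the solution. Choose \(\rho_0>0\) with all \(\psi_i>0\) on \([0,3\rho_0]\). Put \(c_0=0\), and choose \(b_l,\delta_0\) with \(c_l<b_l<b_l+\delta_0<c_{l+1}\) for \(0\le l<K\). For \(1/2\le\theta\le1\), define
\begin{align*}
 \Omega_{4l}(\theta)&=\{b_lt\le r\le(b_l+\theta\delta_0)t\},\\
 \Omega_{4l-2}(\theta)&=\{\rho_0\le r-c_lt\le(1+\theta)\rho_0\}.
\end{align*}
To the unknowns \(\sv=g_i(n),a_i(n),\xi_i(n),\eta_i(n)\) we attach the functions
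\[
 \Psi_\sv=H_i,\ A_i,\ U_i,\ Y_i,
\]
respectively. For even \(n<4K\) we also attach the region \(\Omega_\sv=\Omega_n\).

\begin{lemma}[The solution obeys the rules]\label{lem:rules}
Let \eqref{eq:rule} be one of \textup{(E1)--(E5)}, with \(\mu=0\) and all nodes below \(4K\). Let \(1/2\le\theta'<\theta\le1\), and let \(T\) be large. Suppose that every input satisfies
\[
 \Psi_\sw\ge L_\sw t^{\gamma_\sw}\quad\text{on }\Omega_\sw(\theta),\quad t\ge T .
\]
Then, with \(\gamma=b+\sum\lambda_\sw\gamma_\sw\),
\[
 \Psi_\sv\gtrsim(\theta-\theta')\,t^\gamma\prod_\sw L_\sw^{\lambda_\sw}
 \quad\text{on }\Omega_\sv(\theta'),\quad t\ge\Lambda T .
\]
Here \(\Lambda\) and the implied constant do not depend on \(L_\sw,T,\theta,\theta'\).
\end{lemma}

\begin{proof}
Rule (E1) is Lemma~\ref{lem:pointwise}.

For (E2), the incoming ray of a point of \(\Omega_n(\theta')\) stays in \(\Omega_n(\theta)\) for a time \(\gtrsim(\theta-\theta')t^{\sigma(n)}\). So the first rule follows from \eqref{eq:AH}. The ray meets \(\Omega_{n+2}(\theta)\) at a time \(\simeq t\), so the second follows from the monotonicity of \(A_i\).

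For \(n\ge4k\), the outgoing ray has the same two properties. This gives (E3) by \eqref{eq:U}. For \(n=m\), the outgoing ray stays in \(\Omega_m(\theta')\). Integrating over \([t/2,t]\) in \eqref{eq:U} and \eqref{eq:YH} gives (E4).

In (E5), the rule \(\eta_i(n)\ge a_i(n)\) follows from \eqref{eq:YH}. For the other two, monotonicity extends the bound for \(A_i\) from \(\Omega_0(\theta)\) to the cone \(\rho\le b_0s\). If \(n\le4k-4\), the outgoing ray of a point of \(\Omega_n\) spends a time \(\simeq t\) in that cone, at times \(s\simeq t\). By \eqref{eq:U} this bounds \(U_i\), and hence also \(Y_i\ge U_i/t\).
\end{proof}

The free wave and \eqref{eq:ext} give \(U_i,\partial_tU_i\gtrsim\ep\) on \(\Omega_m(1)\) for large \(t\), which corresponds to (E6). Therefore a derivation of \(\sv\) with degree \(e\), and value \(\gamma\) at \(\mu=0\), gives
\begin{equation}\label{eq:base}
 \Psi_\sv\gtrsim\ep^et^\gamma\quad\text{on }\Omega_\sv(3/4),\quad t\text{ large}.
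\end{equation}
The constants here depend on the derivation.

Write \(j\to i\) if \(u_j\) or \(\partial_tu_j\) occurs in \(F_i\). Call \(i\) \emph{recurrent} if it lies on a cycle of this graph.

\begin{lemma}[Polynomial Kato-type bound]\label{lem:kato}
There is \(P_0\) such that, for recurrent \(i\) and large \(t<T_\ep\),
\[
 \min\{U_i(s,\rho):\ (s,\rho)\in\Omega_0(1/2),\ t-2\le s\le t\}\le(t/\ep)^{P_0}.
\]
\end{lemma}

\begin{proof}
Let \(r_*=(b_0+\delta_0/4)t\). For \(1\le h\le2\), set
\[
 \Delta(h)=\{t-h\le s\le t,\ |\rho-r_*|\le c_K(t-s)\}\subset\Omega_0(1/2).
\]
By (N) and \eqref{eq:base}, every \(U_l\) is at least \((\ep/t)^C\) on \(\Delta(2)\). If \(j\to j'\), Lemma~\ref{lem:pointwise} therefore gives \(H_{j'}\ge(\ep/t)^CU_j^\alpha\) there, where \(\alpha>1\) is one of the exponents. Integrating for a time \(\delta\) in \eqref{eq:AH}, and again in \eqref{eq:U}, we get
\[
 \min_{\Delta(h-2\delta)}U_{j'}\ge(\ep/t)^C\delta^2\Bigl(\min_{\Delta(h)}U_j\Bigr)^\alpha .
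\]
Start with \(h=2\) and run around the cycle through \(i\), with \(\delta=2^{-\ell-2}\) at step \(\ell\ge0\). Let \(\alpha_0>1\) be the smallest nonzero exponent. As long as the successive minima \(L_\ell\) exceed one,
\[
 \log L_{\ell+1}\ge\alpha_0\log L_\ell-C\bigl(\ell+\log(t/\ep)\bigr).
\]
If \(L_0>(t/\ep)^{P_0}\) with \(P_0\) large, then \(L_\ell\to\infty\). This is impossible, since \((t,r_*)\) belongs to every \(\Delta(h)\).
\end{proof}

\subsection{Subcritical blow-up}

Let \(0<\mu<\Gamma\). By Lemma~\ref{lem:least}, the values \eqref{eq:value} are unbounded. Let \(I\) be the set of \(i\) for which some \(g_i(n)\) has derivations of unbounded value. Every other unknown with index \(i\) is derived from some \(g_i(n)\), or from (E6), in a bounded number of steps. So \(I\) is nonempty, and by (E1) each \(i\in I\) has a predecessor \(j\to i\) in \(I\).

It follows that \(I\) contains a recurrent \(i\). By (E2) and (E5), \(\xi_i(0)\) has a derivation with
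\[
 \gamma-\mu e>P_0(1+\mu).
\]
Suppose that \(t=\ep^{-1/\mu}<T_\ep\). Then \eqref{eq:base} and Lemma~\ref{lem:kato} give \(t^{\gamma-\mu e}\les t^{P_0(1+\mu)}\), which is false for small \(\ep\). Thus \(T_\ep\le\ep^{-1/\mu}\) for small \(\ep\). Letting \(\mu\uparrow\Gamma\) completes the proof of the first line of \eqref{eq:life}.

\subsection{Critical blow-up}

Let \(\Gamma=0\), and let \(X\) be the solution of \(\cE(0)\) from Lemma~\ref{lem:least}. Unless stated otherwise, unknowns are evaluated at its mean extension \(\overline X\).

Draw a \emph{tight edge} from \(\sw\) to \(\sv\) if some rule with input \(\sw\) and output \(\sv\) is an equality at \(X\). Call \(\sv\) \emph{free} if no infinite path of tight edges starts at \(\sv\). Call a derivable \(\sv\) \emph{logarithmic} if, for some \(C\),
\[
 \Psi_\sv\gtrsim\ep^Ct^{X_\sv}\log t\quad\text{on }\Omega_\sv(3/4),\quad t\text{ large}.
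\]

\begin{lemma}[Critical Kato-type lemma]\label{lem:crit}
If some logarithmic unknown is not free, then \(T_\ep\le\exp(\ep^{-b'})\) for some \(b'\) and all small \(\ep\).
\end{lemma}

\begin{proof}
A tight path leads from this unknown to a tight cycle. The cycle contains some \(\sw=g_i(n)\) with \(i\) recurrent, and the product \(P\) of the coefficients along it exceeds one.

Let \(T=\exp(\ep^{-b})\), with \(b\) to be chosen. For \(t\ge T\), replace \(\log t\) by \(\log T\) in the logarithmic bound. Apply Lemma~\ref{lem:rules} along the path, and then repeatedly around the cycle, using \eqref{eq:base} for all other inputs. During the \(\ell\)th turn take \(\theta-\theta'\simeq2^{-\ell}\), so that \(\theta\) stays above \(5/8\). All rules used are equalities, so the powers of \(t\) remain those given by \(X\), and the constants are uniform. We obtain
\[
 H_i\ge L_\ell t^{X_\sw}\quad\text{on }\Omega_n(5/8),\quad t\ge C^{\ell+1}T,
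\]
where
\[
 L_0=\ep^C\log T,\qquad L_{\ell+1}=\ep^C2^{-C\ell}L_\ell^P .
\]
If \(b\) is large, then \(\log L_\ell\ge P^\ell\). By (E2) and (E5), after increasing \(C\),
\[
 U_i\gtrsim\exp(P^\ell)\,t^{-C}\quad\text{on }\Omega_0(1/2),\quad t\ge C^{\ell+2}T .
\]
Take \(\ell\simeq\log T\) with \(C^{\ell+2}\le T/2\). Then \(P^\ell\) is at least a positive power of \(T\). For small \(\ep\), this contradicts Lemma~\ref{lem:kato} at \(t=T^2\), unless \(T_\ep\le T^2\).
\end{proof}

It remains to show that \(\cS(0)\) is solvable when every logarithmic unknown is free. For this we must prove that the logarithms allowed for in Section~\ref{sec:conv} really occur.

\subsubsection{\textbf{Logarithms from integration across a cone}}

Each inequality of \(\overline\cS(0)\) also has an output, on its left side, and inputs. Define the \emph{taut} unknowns at odd nodes inductively: an unknown is taut if it is the output of an inequality that is an equality at \(\overline X\) and whose inputs at odd nodes, if any, are all taut.

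Fix an odd node \(n=m\pm1\), where \(m=4l-2\). For \(h\) equal to one of \(g_i,a_i,\xi_i,\eta_i\), set
\[
 \omega_h(t,y)=(t/y)^{h(m)}y^{h(m\pm2)},\qquad P(t,y)=(t,c_lt\pm y).
\]
Let \(\Lambda_1=2\max_{k,j}(c_k+b_j)/|c_k-b_j|\). By \(J(t,y)\) we denote the part of an incoming ray of \(P(t,y)\), of any of the \(K\) speeds, on which \(\rho-c_ls\le\Lambda_1y\). It has length \(\simeq y\).

\begin{lemma}[Lower bounds at all distances]\label{lem:taut}
Let \(\sv=h(n)\) be taut, and let \(h(m)\) and \(h(m\pm2)\) be derivable. There are \(Q,C\) such that, for \(Q\le y\le t/Q\),
\begin{equation}\label{eq:avg}
 \frac1y\int_{J(t,y)}\Psi_\sv\,ds\gtrsim\ep^C\omega_h(t,y).
\end{equation}
If \(h=a_i\) or \(h=\xi_i\), then also
\begin{equation}\label{eq:pt}
 \Psi_\sv(P(t,y))\gtrsim\ep^C\omega_h(t,y).
\end{equation}
\end{lemma}

\begin{proof}
We follow the induction in the definition, increasing \(Q\) and \(C\) at each step. Note that \eqref{eq:pt} implies \eqref{eq:avg}: use the initial part of \(J\), on which the distance to the cone lies in \([y/2,2y]\).

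An inequality whose inputs are at the node \(n\) is the mean of two inequalities valid at \(m\) and \(m\pm2\). If it is an equality, so are these two. The neighbours of its inputs are then derivable, by Lemma~\ref{lem:least}(2), and the functions \(\omega\) satisfy the corresponding multiplicative identity. Let \(k=k(i)\) and \(c=c_k\).

\emph{The inequality \eqref{eq:Sa}.} Use Lemma~\ref{lem:pointwise}. For a product term, combine it with \eqref{eq:pt} for the factors. For a derivative term, combine it with \eqref{eq:avg} and H\"older's inequality.

\emph{The inequalities in \(\mathrm T\).} For \(a_i(n)\ge g_i(n)+\frac12\), use \eqref{eq:AH} and \eqref{eq:avg}. For \(\xi_i(n)\ge a_i(n)+\frac12\), integrate \eqref{eq:pt} along the outgoing ray for a time \(\simeq y\). Equality in \(h(n)\ge h(n+1)\) means that \(\omega_h=t^{h(n+1)}\). The relevant ray of \(P(t,y)\) meets \(\Omega_{n+1}\) at a time \(\simeq t\), and \eqref{eq:base} applies.

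\emph{The inequalities \eqref{eq:Sc} with \(l\ne k\).} The proof of (E5) in Lemma~\ref{lem:rules} applies unchanged.

\emph{The unknown \(\xi_i(n)\) with \(l=k\).} For \(\xi_i(n)\ge a_i(n)+1\), integrate \eqref{eq:pt} over \([t/2,t]\) along the outgoing ray. Equality in \(\xi_i(n)\ge\frac12\xi_i(m\pm2)\) means that \(\omega_{\xi_i}=y^{\xi_i(m\pm2)}\). The outgoing ray meets \(\Omega_{m\pm2}\) at a time \(\simeq y\), and \eqref{eq:base} applies.

\emph{The unknown \(\eta_i(n)\) with \(l=k\).} Put
\[
 Z=\{0\le s\le t/2,\ \rho\ge0,\ \pm y\le\rho-cs\le\Lambda_1y,\ \rho+cs\ge y\}.
\]
We claim that
\begin{equation}\label{eq:band}
 \int_JY_i\,ds\gtrsim\int_JA_i\,ds+\iint_Z\Bigl(G_i+\frac{A_i}t\Bigr)\,d\rho\,ds .
\end{equation}
Parametrize \(J\) by \(z=\rho-cs\in[\pm y,\Lambda_1y]\). At the point with parameter \(z\), the function \(B_i\) is the integral of \(G_i\) over the outgoing ray, plus an initial term. That term is \(\ep z\psi_i(z)\) for \(z>0\), and \(-A_i(|z|/c,0)\) for \(z<0\). Negative \(z\) occur only for the lower sign, and by \eqref{eq:A},
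\[
 \int_{-y}^0A_i(|z|/c,0)\,dz=\ep\int_0^yz\psi_i(z)\,dz+\iint_{\rho+cs\le y}G_i\,d\rho\,ds .
\]
In that case the outgoing rays of \(J\) sweep out the triangle \(\rho+cs\le y\) as well as \(Z\). The negative contribution is therefore cancelled, and for either sign \(\int_JB_i\,dz\ge\iint_ZG_i\). Also \(\int_JU_i\,dz\ge\iint_ZA_i\) by \eqref{eq:U}. Since \(2\partial_tU_i=A_i+B_i\), this proves \eqref{eq:band}.

The first term of \eqref{eq:band} handles \(\eta_i(n)\ge a_i(n)\). For \(\eta_i(n)\ge g_i(n)+1\), integrate \eqref{eq:avg} for \(H_i\) over the segments \(J(s,y)\subset Z\), \(t/3\le s\le t/2\).

Finally, equality in \(\eta_i(n)\ge\frac12\eta_i(m\pm2)\) means that \(\omega_{\eta_i}=y^\gamma\), where \(\gamma=\eta_i(m\pm2)\). Only one rule has the output \(\eta_i(m\pm2)\). Hence \(\gamma=a_i(4j)\), with \(j=0\) for the lower sign and \(j=k\) for the upper sign. Let \(s\) range over
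\[
 \left[\frac y{c+b_0},\frac y{c-b_0}\right]
 \qquad\text{or}\qquad
 \left[\frac y{b_k-c},\frac{2y}{b_k-c}\right],
\]
respectively. The incoming rays of the points \((s,b_js)\) lie in \(Z\), and for large \(Q\) they miss the support of the data. By \eqref{eq:A} and \eqref{eq:base},
\[
 \iint_ZG_i\gtrsim\int A_i(s,b_js)\,ds\gtrsim\ep^Cy^{\gamma+1}.
\]
With \eqref{eq:band}, this gives \eqref{eq:avg}.
\end{proof}

\begin{lemma}[Logarithmic improvement]\label{lem:logT}
Let \((h,f)\) be a \(\mathrm T\)-pair in \eqref{eq:Sb}, and let \(n\) be an odd node in its range. Suppose that \(f(n)\) is taut and that
\begin{equation}\label{eq:flat}
 h(n-1)=\tilde f(n-1)=\tilde f(n+1).
\end{equation}
Then \(h(n-1)\) is logarithmic.
\end{lemma}

\begin{proof}
Let \(\gamma\) be the common value. Then also \(h(n+1)=\gamma\), so all these unknowns are derivable, and \(\omega_f=t^\gamma/y\). Take a point of \(\Omega_{n-1}\) at time \(t\). Follow its incoming ray if \(h=a_i\), and its outgoing ray if \(h=\xi_i\). For large \(Q\), the ray passes through points \(P(s,y)\) with \(s\simeq t\) for all \(Q\le y\le t/Q\), and \(z=\rho-c_ls\) is an affine parameter on it.

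Suppose that \(f=a_i\), or that \(f=g_i\) is taut through a product term. Then \eqref{eq:pt} and Lemma~\ref{lem:pointwise} bound the integrand in \eqref{eq:U} or \eqref{eq:AH} from below by a multiple of \(\ep^Ct^\gamma/y\). Integration in \(y\) gives the logarithm.

Suppose that \(f=g_i\) is taut through \(|\partial_tu_j|^p\), so that \(t^{1-p}\omega_{\eta_j}^p=t^\gamma/y\). The segments \(J(s,y)\) of speed \(c_{k(i)}\) lie on our ray, within \(|z|\le\Lambda_1y\). Let \(\phi(z)\) equal \(Y_j\) on their union, and zero elsewhere. Hardy's inequality and \eqref{eq:avg} give
\begin{align*}
 A_i\gtrsim t^{1-p}\int\phi^p\,dz
 &\gtrsim t^{1-p}\int_Q^{t/Q}\Bigl(\frac1y\int_{|z|\le\Lambda_1y}\phi\,dz\Bigr)^pdy\\
 &\gtrsim\ep^Ct^\gamma\int_Q^{t/Q}\frac{dy}y .\qedhere
\end{align*}
\end{proof}

\subsubsection{\textbf{Logarithms from integration along a cone}}

\begin{lemma}\label{lem:logR}
Assume \textup{(H)}, and assume that every logarithmic unknown is free. Let \((h,f)\) be an \(\mathrm R_m\)-pair in \eqref{eq:Sb} with \(h(m)=f(m)+1=0\). Then \(h(m)\) is free.
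\end{lemma}

\begin{proof}
If \((h,f)=(\xi_i,a_i)\), then \(A_i\gtrsim\ep^C/t\) on \(\Omega_m(3/4)\). So \(\xi_i(m)\) is logarithmic by \eqref{eq:U}.

Let \((h,f)=(\eta_i,g_i)\). Call a term of \(F_j\) \emph{interior} if it is \(|\partial_tu_l|^p\) with \(k(l)>k(j)\). We claim that \eqref{eq:base} can be strengthened as follows:
\begin{itemize}
\item[(a)] for \(\eta_j(n)\) with \(n\ge4k(j)-2\), it holds with \(\partial_tU_j\) in place of \(Y_j\);
\item[(b)] for \(g_j(4k(j)-2)\), derived through a term that is not interior, it holds with \(G_j\) in place of \(H_j\).
\end{itemize}
We use induction on the derivation. Statement (b) follows from the bounds for the factors, using (a) for a derivative term. Statement (a) follows from \eqref{eq:ext} if the last rule is (E5) or (E6), or is (E4) preceded by a term that is not interior. If (E4) is preceded by an interior term \(|\partial_tu_l|^p\), then the value \(\gamma\) of its input came from \(a_l(0)\). So \(U_l\gtrsim\ep^Ct^{\gamma+1}\) on \(\Omega_n(3/4)\). Now \eqref{eq:ext} and \eqref{eq:key} give \(2\partial_tU_j\ge A_j\gtrsim\ep^Ct^{2+p(\gamma-1)}\), as required.

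If the value \(g_i(m)=-1\) is attained through a term that is not interior, then \(\eta_i(m)\) is logarithmic, by (b) and \eqref{eq:ext}.

Otherwise it is attained through \(|\partial_tu_j|^p\) with \(k(j)>k(i)\). Then \(k(i)<K\) and \(\eta_j(m+2)=\eta_j(m)=a_j(0)\). Hence
\[
 \eta_i(m+2)\ge a_i(m+2)\ge g_i(m+2)+1\ge0 .
\]
A tight edge from \(\eta_i(m)\) leads to some \(g_l(m)=1-p'\), where \(|\partial_tu_i|^{p'}\) is a term of \(F_l\). Since
\[
 a_l(m)\ge g_l(m+2)+1\ge2-p'>g_l(m),
\]
a second tight edge can only lead to \(\eta_l(m)=2-p'\), with \(k(l)=k(i)\). If \(l=i\), then \(p'=2\) because \(\eta_i(m)=0\). If \(l\ne i\), then \(p'=2\) by (E6) and (H). So \(\eta_l(m)=g_l(m)+1=0\), through a term that is not interior. By the previous case, \(\eta_l(m)\) is logarithmic, hence free. No infinite tight path can therefore start at \(\eta_i(m)\).
\end{proof}

\subsubsection{\textbf{Completion of the proof}}

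Assume that every logarithmic unknown is free. We construct a solution of \(\cS(0)\). Every strict inequality of \(\cS(0)\) holds in non-strict form at all solutions of \(\overline\cS(0)\). It therefore suffices to satisfy each one at some solution of \(\overline\cS(0)\), and to take the average of these solutions. Besides \(\overline X\), we use two perturbations.

\emph{Lowering.} Subtract a small \(\delta>0\) from every unknown at an odd node that is not taut. If such an unknown is the output of an equality, that equality has an input that is lowered too, with coefficient at least one. So the result \(\underline X\) solves \(\overline\cS(0)\).

\emph{Raising.} Let \(\sv\) be free. For \(\sw\) reachable from \(\sv\) by a tight path, including \(\sv\) itself, let \(\ell(\sw)\) be the length of the longest such path. Add \(\delta D^{\ell(\sw)}\) to \(X_\sw\), where \(D=\max\deg M\). The coefficients of any rule sum to at most \(D\), so for small \(\delta\) the result \(X^\sv\) solves \(\cE(0)\). It is larger than \(X\) at \(\sv\). It is unchanged at every other unknown from which a tight path leads to \(\sv\), since \(\sv\) lies on no tight cycle.

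Consider a \(\mathrm T\)-pair \((h,f)\) and an odd node \(n\) in its range. We need
\begin{equation}\label{eq:need}
 2h(n-1)>\tilde f(n-1)+\tilde f(n),\qquad
 2h(n)>\tilde f(n)+\tilde f(n+1).
\end{equation}
Both hold for the mean extension of any solution of \(\cE(0)\) at which \eqref{eq:flat} fails. So suppose that \eqref{eq:flat} holds at \(X\).

If \(f(n)\) is not taut, then at \(\underline X\) we have
\[
 h(n-1)=h(n)=\tilde f(n\pm1)>\tilde f(n),
\]
which gives \eqref{eq:need}. If \(f(n)\) is taut, then \(\sv=h(n-1)\) is free by Lemma~\ref{lem:logT}. Tight paths lead to \(\sv\) from both \(f(n-1)\) and \(f(n+1)\). Thus \eqref{eq:flat} fails at \(X^\sv\), and its mean extension satisfies \eqref{eq:need}.

Consider an \(\mathrm R_m\)-pair \((h,f)\). For a mean extension, its three strict inequalities all follow from \(2h(m)>f(m)+1\), by \eqref{eq:extra}. If this fails at \(X\), then \(h(m)=f(m)+1=0\). In that case \(\sv=h(m)\) is free by Lemma~\ref{lem:logR}, and the inequality holds at \(X^\sv\).

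So \(\cS(0)\) is solvable. Under the hypothesis of Theorem~\ref{thm:main}(2) it is not, and hence some logarithmic unknown is not free. Lemma~\ref{lem:crit} gives the remaining bound in \eqref{eq:life}. This proves Theorem~\ref{thm:main}.\qed

\appendix

\section{Computation of the Critical Exponents}\label{app}

Put \(\lambda=1+\mu\), and let a hat denote subtraction of \(\lambda\) from an unknown. Then (E1) and (E6) become
\[
 \hat g_i\ge\sum_j(\alpha_j\hat\xi_j+\beta_j\hat\eta_j),\qquad
 \hat\xi_i(m),\ \hat\eta_i(m)\ge-\lambda,
\]
and the other rules are unchanged. By the proof of Lemma~\ref{lem:least}, \(\cE(\mu)\) is unsolvable if a derivation improves the value of an unknown that occurs inside it. In both examples, the derivations below show that (N) holds. Blow-up in the critical case will follow directly from Lemmas~\ref{lem:logT} and~\ref{lem:crit}.

\begin{proof}[Proof of Corollary~\ref{cor:KO}]
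Let \(D=\alpha+\beta q\).

Suppose that \(c<c'\). The unknowns of \(u\) at nodes \(n\ge4\) are not derivable. We derive, in turn,
\begin{gather*}
 \hat\xi_u(2)=-\lambda,\qquad
 V:=\hat\xi_v(0)=\hat\xi_v(2)=1-q\lambda,\\
 W:=\hat\xi_u(0)=1+\beta-D\lambda .
\end{gather*}
The remaining rules close cycles. They read
\[
 W\ge\alpha W+\beta V+2,\qquad V\ge qW+2,\qquad-\lambda\ge W .
\]
They hold exactly when
\[
 \lambda(D-1)\ge\beta+1+\max\{1/\alpha,1/q\},
\]
which determines \(\Gamma\). If \(\Gamma=0\), one of the first two is an equality at \(\lambda=1\). The unknown \(\xi_u(1)\) is taut because \(\xi_u(2)=0\), and \(\xi_v(1)\) is taut by \eqref{eq:Sc}. Lemma~\ref{lem:logT} with \(n=1\) shows that \(a_u(0)\) or \(a_v(0)\), respectively, is logarithmic. It lies on a tight cycle.

Suppose that \(c>c'\). We derive
\begin{gather*}
 \hat\xi_u(6)=-\lambda,\qquad\hat\xi_v(6)=-q\lambda,\qquad
 W:=\hat\xi_u(n)=1-D\lambda\quad(n=0,2,4),\\
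 V:=\hat\xi_v(0)=\hat\xi_v(4)=\max\{1-q\lambda,\ qW+2\},\qquad
 \hat\xi_v(2)=\max\{-\lambda,V\}.
\end{gather*}
The remaining rules reduce to
\[
 W\ge\alpha W+\beta V+2,\qquad W\ge\alpha W-\beta\lambda+1,\qquad-\lambda\ge W .
\]
The first closes a cycle, and it is equivalent to
\[
 \lambda(D-1)\ge1+\max\left\{\frac{\beta+1}\alpha,\frac{2\beta+1}D\right\}.
\]
It implies the third, and the second holds for \(\lambda\) near \(1\). This determines the sign of \(\Gamma\).

If \(\Gamma=0\), then \(\xi_u(5)\) and \(g_v(5)\) are taut. One of the two inequalities for \(a_v(5)\) is an equality, according to which entry attains the maximum in \(V\). So \(a_v(5)\), \(\xi_v(5)\), and \(g_u(5)\) are taut. Lemma~\ref{lem:logT} with \(n=5\) shows that \(a_u(4)\) is logarithmic, and it lies on a tight cycle.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:cycle}]
The rules at the node \(0\) give \(\hat a_i(0)\ge1+p_i\hat a_{i+1}(0)\). Going around the cycle, we find \(\hat a_i(0)\le-\kappa_i\). The rules at the cone of \(u_{i+1}\) give \(\hat a_i(0)\ge-p_i\lambda\). So solvability requires \(\lambda\ge\kappa_i/p_i\) for all \(i\).

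Conversely, assume these inequalities. Set \(\hat a_i=\hat\eta_i=-\kappa_i\), except that \(\hat\eta_i=\max\{-\lambda,-\kappa_i\}\) at the cone of \(u_i\). Set \(\hat g_i=p_i\hat\eta_{i+1}\), and let \(\xi_i\) be a large constant. This solves \(\cE(\mu)\); rule (E4) holds because \(k(i)\ne k(i+1)\). The formula for \(\Gamma\) follows.

If \(\Gamma=0\), choose \(i\) with \(\kappa_i=p_i\), and let \(m=4k(i+1)-2\). The least solution lies below the one just constructed. It has \(\hat a_j(0)=-\kappa_j\) for all \(j\), and these unknowns lie on a tight cycle. Since \(\kappa_{i+1}=1+1/p_i>1\), it also has \(\eta_{i+1}(m)=0\). Thus \(\eta_{i+1}(m-1)\) and \(g_i(m-1)\) are taut, and
\[
 a_i(m-2)=\tilde g_i(m-2)=\tilde g_i(m)=1-p_i .
\]
By Lemma~\ref{lem:logT}, \(a_i(m-2)\) is logarithmic. A tight path leads from it to \(a_i(0)\), so it is not free.
\end{proof}

\end{document}
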